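\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Sp{{\mathbb S}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\cX{{\mathcal X}}
\newcommand\rd{{\mathrm d}}
\newcommand\bO{{\breve\Omega}}
\newcommand\Cs[3]{|#1|_{C^{#2}_{(#3)}}}

\begin{document}

\title[Sobolev spaces of real order in axisymmetric domains]
{Fourier coefficients and Sobolev spaces of real order in arbitrary axisymmetric domains}
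\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Sobolev--Slobodeckij spaces $W^{s,p}$ on an arbitrary axisymmetric open set by weighted seminorms of angular Fourier coefficients, for all real $s\ge0$, all $p\in[1,\infty]$, and an axis of any codimension $d\ge2$. The equivalence constants are $A^{\pm(s+1)}$, where $A$ depends only on the dimension. This extends a theorem of Costabel, Dauge and Hu, which concerns integer $s$ and $p=d=2$. For non-integer $s$ and finite $p$, one of the weights involves the density of the meridian domain. We show that it can be replaced by a power of the distance to the axis if and only if a measure density condition holds. We also show that geometric growth of the constants cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Fourier expansion in the angular variable turns a rotation invariant problem on a body of revolution $\bO\subset\R^3$ into a family of problems on its meridian domain $\Omega$. To transfer regularity results and error estimates between the two settings, one has to express the Sobolev norm of $w(r,z)e^{ik\theta}$ in terms of $w$, uniformly in $k$.

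Low integer orders were treated by Mercier and Raugel \cite{MR}. Bernardi, Dauge and Maday \cite[Chap.~II]{BDM} describe $H^s(\bO)$ for all real $s\ge0$ by trace conditions on the axis. They assume that $\Omega$ is a polygon, and their constants depend on it. Costabel, Dauge and Hu \cite[Theorem~1.1]{CDH} removed all assumptions on the domain when the order is an integer $m$. They proved that $\|we^{ik\theta}\|^2_{H^m(\bO)}$ is equivalent to
\begin{equation}\label{e:CDH}
 \sum_{\ell=0}^{\min\{|k|,m\}}\big\|(\tfrac{|k|}r)^\ell w\big\|^2_{H^{m-\ell}_1(\Omega)}
 +\sum_{1\le\ell\le(m-|k|)/2}\big\|(\tfrac1r\partial_r)^\ell r^{-|k|}w\big\|^2_{H^{m-|k|-2\ell}_1(\Omega)}
\end{equation}
with constants that depend only on $m$. The index $1$ refers to the measure $r\,\rd r\,\rd z$.

Since then, Groves and Hill \cite{GH} have written the $H^m$ norm of a mode on discs and cylinders exactly in terms of Bessel operators. They reach real orders by interpolation and, in the whole plane, by the Hankel transform. For radial functions in $\R^d$, which is the case $k=0$, the spaces $W^{m,p}$ of integer order were characterized by Ostermann \cite{Os}. Mihula and Vyb\'{\i}ral \cite{MV} then found an exact pointwise formula for $|\nabla^mu|^2$ when $u$ is radial.

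We ask here for the analogue of \eqref{e:CDH} for all orders, exponents and dimensions, still uniform in the mode and in the domain. Interpolation does not provide it, since on a general open set the intrinsic fractional spaces need not be interpolation spaces. We therefore work directly with the Slobodeckij double integral.

\subsection{Main results}
Let $d\ge2$, $n\ge0$ and $N=d+n$. Points of $\R^d\times\R^n$ are written $X=(x,z)$, with $x=r\xi$ and $\xi\in\Sp=\Sp^{d-1}$. Let $\Omega$ be any nonempty open subset of $(0,\infty)\times\R^n$, with points $P=(r,z)$ and measure $\rd\mu=r^{d-1}\rd r\,\rd z$, and let
\[
 \bO=\{(x,z):\ (|x|,z)\in\Omega\}.
\]
Adding points of the axis to $\bO$ would not change the Sobolev spaces, see \cite[Section~2]{CDH}.

Throughout, $1\le p\le\infty$ and $s=m+\sigma$, with $m\in\N=\{0,1,\dots\}$ and $0\le\sigma<1$. We give the tensor $\nabla^mu$ its Euclidean norm and set
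\[
 |u|_{m,p}=\|\nabla^mu\|_{L^p(\bO)},\qquad
 |u|_{s,p}=\Big\|\frac{\nabla^mu(X)-\nabla^mu(X')}{|X-X'|^{\sigma+N/p}}\Big\|_{L^p(\bO\times\bO)}\quad(\sigma>0).
\]
All seminorms are defined on complex distributions and may be infinite. They are infinite if the derivatives they involve are not locally integrable.

Let $\cH_k$ be the space of spherical harmonics of degree $k\in\N$. For $d=2$ it is spanned by $e^{\pm ik\theta}$. The norm of $L^p(\Sp)$ for the invariant probability measure is denoted by $\|\cdot\|_p$.

\begin{notation}\label{n:main}
(i) Let $J_k=\{0,1,\dots,k\}\cup\{k+2,k+4,\dots\}$. For $j\in J_k$ define, with $0^0=1$,
\[
 S^k_j=\Big(\frac kr\Big)^j\quad(0\le j\le k),\qquad
 S^k_{k+2\ell}=(k+\ell)^{k+\ell}\Big(\frac1r\partial_r\Big)^\ell r^{-k}\quad(\ell\ge0).
\]
Up to the numerical factors, these are the operators of \eqref{e:CDH}.

(ii) Let $v(r,t)=t^{n+1}(r+t)^{d-1}$. The density of $\Omega$ in the ball $B(P,t)\subset\R^{n+1}$ is
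\[
 \delta(P,t)=\mu\big(\Omega\cap B(P,t)\big)/v(r,t).
\]
It is at most the volume of the unit ball.

(iii) Let $h_k=r/\max\{k,1\}$ and $\rho=|P-P'|$. For $\sigma>0$ and $p<\infty$ set
\[
 [w]^p_{\sigma,p}=\int_\Omega\int_\Omega\frac{|w(P)-w(P')|^p}{\rho^{\sigma p}\,v(r,\rho)}\,\rd\mu\,\rd\mu',
 \qquad
 \gamma_k(P)^p=\int_0^\infty\min\{h_k,t\}^p\,\delta(P,t)\,\frac{\rd t}{t^{1+\sigma p}}.
\]
For $\sigma>0$ and $p=\infty$, set $[w]_{\sigma,\infty}=\operatorname{ess\,sup}\rho^{-\sigma}|w(P)-w(P')|$ and $\gamma_k=h_k^{1-\sigma}$. Finally, $[w]_{0,p}=\|w\|_{L^p(\Omega,\mu)}$.

(iv) With $\partial^\alpha$ denoting derivatives in $(r,z)$, set
\begin{equation}\label{e:C}
 \Cs{w}{s,p}{k}=\max_{\substack{j\in J_k\\ j+|\alpha|=m}}[\partial^\alpha S^k_jw]_{\sigma,p}
 +\max_{\substack{j\in J_k,\ j\ge1\\ j+|\alpha|=m+1}}\|\gamma_k\,\partial^\alpha S^k_jw\|_{L^p(\Omega,\mu)}.
\end{equation}
The second term is omitted if $\sigma=0$, and an empty maximum is $0$. Because $j\ge1$, the second term contains at most $m$ derivatives of $w$.
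\end{notation}

\begin{theorem}\label{t:main}
There is a constant $A$, depending only on $N$, such that for every $\Omega$, every $s=m+\sigma\ge0$, $p\in[1,\infty]$ and $k\in\N$, every nonzero $Y\in\cH_k$ and every distribution $w$ on $\Omega$,
\begin{equation}\label{e:main}
 A^{-m-1}\|Y\|_p\,\Cs{w}{s,p}{k}\le|wY|_{s,p}\le A^{m+1}\|Y\|_p\,\Cs{w}{s,p}{k}.
\end{equation}
\end{theorem}

Choose orthonormal bases $(Y_{k,i})_{1\le i\le d_k}$ of the spaces $\cH_k$. The Fourier coefficients of $u$ are $u^{k,i}(r,z)=\int_\Sp u(r\xi,z)\overline{Y_{k,i}(\xi)}\,\rd\xi$. Define $\|u\|^2_{H^s(\bO)}$ and $\|w\|^2_{C^s_{(k)}}$ as the sums of $|u|^2_{t,2}$ and of $\Cs{w}{t,2}{k}^2$ over $t\in\{0,\dots,m\}\cup\{s\}$.

\begin{corollary}\label{c:H}
For every $\Omega$, $s\ge0$ and $u\in L^2(\bO)$,
\[
 A^{-2m-2}\sum_{k,i}\|u^{k,i}\|^2_{C^s_{(k)}}\le\|u\|^2_{H^s(\bO)}\le A^{2m+2}\sum_{k,i}\|u^{k,i}\|^2_{C^s_{(k)}}.
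\]
\end{corollary}

For $\sigma=0$, $d=2$ and $n\le1$, this gives back the theorem of \cite{CDH}. Since the constants grow geometrically, the corollary also characterizes the analytic and Gevrey classes defined by bounds $\|u\|_{H^m(\bO)}\le C^{m+1}(m!)^a$, $m\in\N$. Its counterpart for all $p$ is Theorem~\ref{t:series}.

One might hope for a weight that does not depend on $\Omega$, and for constants that do not depend on $m$. The next result shows that both hopes fail in general. Let $|\cdot|_{\widehat C^{s,p}_{(k)}}$ be the seminorm \eqref{e:C} with the power $h_k^{1-\sigma}$ in place of $\gamma_k$.

\begin{theorem}\label{t:opt}
{\rm(i)} Fix $\Omega$, $p<\infty$ and $s\notin\N$. The seminorms $|wY|_{s,p}$ and $\|Y\|_p|w|_{\widehat C^{s,p}_{(k)}}$ are equivalent, uniformly in $k$ and $Y$, if and only if there is $c>0$ such that
\begin{equation}\label{e:thick}
 |\Omega\cap B(P,t)|\ge c\,t^{n+1}\qquad\text{for all } P=(r,z)\in\Omega,\quad 0<t\le r/2.
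\end{equation}
The constants then depend only on $N$, $s$, $p$ and $c$.

{\rm(ii)} Let $d=2$ and $s=k=m\ge1$. Let $\Omega$ be bounded and at positive distance from the axis. If positive numbers $\lambda_{j,\alpha}$, $c_m$, $C_m$ satisfy, for all $w$,
\[
 c_m|we^{im\theta}|_{m,p}\le\max_{j+|\alpha|=m}\lambda_{j,\alpha}\|\partial^\alpha S^m_jw\|_{L^p(\Omega,\mu)}\le C_m|we^{im\theta}|_{m,p},
\]
then $C_m/c_m\ge 2^{m/2}/(2\sqrt m)$.
\end{theorem}

The proof of Theorem~\ref{t:main} is an induction on $m$ that passes from the mode $k$ to the modes $k\pm1$. This scheme is taken from \cite{CDH}. In Section~\ref{s:rot} we separate these two modes without using orthogonality. Section~\ref{s:low} treats the orders $s<1$, which is where $\gamma_k$ arises. In Section~\ref{s:main} we carry both terms of \eqref{e:C} through the induction, losing a fixed factor at each step. Theorem~\ref{t:opt} is proved in Section~\ref{s:opt}. Section~\ref{s:series} deals with arbitrary functions in $W^{s,p}$ and with vector fields.

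\section{Rotations and Fourier components}\label{s:rot}

\begin{notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $N$, and $a\cong b$ if $a\lesssim b\lesssim a$. For $p<\infty$, $a\cong_pb$ means $a^{1/p}\cong b^{1/p}$. Note that $N+\sigma p\cong_p1$, and that $a\cong b$ implies $a^{N+\sigma p}\cong_pb^{N+\sigma p}$.
\end{notation}

\subsection{Projection operators}
We use the following standard facts, see \cite[Chap.~1]{DX}. The spaces $\cH_k$ are irreducible and pairwise inequivalent representations of $O(d)$. In particular, $\cH_k$ is spanned by the functions $(e\cdot\xi+ie'\cdot\xi)^k$ with $e,e'$ orthonormal. The polynomials of degree less than $K$ on $\Sp$ form the space $\bigoplus_{k<K}\cH_k$. The Laplace--Beltrami operator equals $-k(k+d-2)$ on $\cH_k$. Finally, $\sum_i|Y_{k,i}|^2=d_k\lesssim(k+1)^{d-2}$.

For $R\in O(d)$ let $\cG_Ru(x,z)=u(Rx,z)$. These operators preserve all the seminorms $|\cdot|_{s,p}$. With $\rd R$ the normalized Haar measure, Schur's orthogonality relations give
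\begin{equation}\label{e:proj}
 \cF^{k,i}u:=u^{k,i}Y_{k,i}=d_k\int_{O(d)}\overline{\langle\cG_RY_{k,i},Y_{k,i}\rangle}\;\cG_Ru\,\rd R.
\end{equation}

\begin{proposition}\label{p:proj}
We have $|\cF^{k,i}u|_{s,p}\le d_k|u|_{s,p}$. For $u\in L^2(\bO)$,
\[
 \|u\|^2_{H^s(\bO)}=\sum_{k,i}\|\cF^{k,i}u\|^2_{H^s(\bO)}.
\]
\end{proposition}

\begin{proof}
The inequality follows from \eqref{e:proj} and Minkowski's inequality. The $\cG_R$ are unitary on the Hilbert space $H^s(\bO)$, so \eqref{e:proj} shows that the projections $\cF^{k,i}$ are self-adjoint there. They annihilate each other, so their ranges are orthogonal. If either side of the identity is finite, the series $\sum\cF^{k,i}u$ therefore converges in $H^s(\bO)$. Its sum is $u$, because it converges to $u$ in $L^2(\bO)$.
\end{proof}

Thus Corollary~\ref{c:H} follows from Theorem~\ref{t:main}.

\subsection{Cartesian derivatives of a Fourier component}
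For $1\le a,b\le d$ let $\partial_a=\partial/\partial x_a$ and $L_{ab}=x_a\partial_b-x_b\partial_a$. The fields $L_{ab}$ act only on $\xi$, and
\begin{equation}\label{e:polar}
 \partial_a=\xi_a\partial_r+\frac1r\sum_b\xi_bL_{ba},\qquad
 \partial_r=\sum_a\xi_a\partial_a,\qquad
 \frac1rL_{ab}=\xi_a\partial_b-\xi_b\partial_a.
\end{equation}
We recall the interpolation formula of M.~Riesz \cite[Chap.~X]{Zy}. For $K\ge1$ there are real numbers $c_l,\theta_l$ such that every trigonometric polynomial $T$ of degree at most $K$ satisfies
\begin{equation}\label{e:Riesz}
 T'(\theta)=\sum_{l=1}^{2K}c_l\,T(\theta+\theta_l),\qquad\text{where}\quad\sum_l|c_l|=K.
\end{equation}
Let $u$ be a polynomial of degree at most $K$ in $\xi$ whose coefficients are distributions on $\Omega$. Applying \eqref{e:Riesz} to the rotations generated by $L_{ab}$, we get Bernstein's inequality
\begin{equation}\label{e:Bern}
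 |L_{ab}u|_{s,p}\le K|u|_{s,p}.
\end{equation}
The same inequality holds in $L^p(\Sp)$.

For given $k$ we set
\[
 D_+=\partial_r-\frac kr,\qquad D_-=\partial_r+\frac{k+d-2}r.
\]
When $k=0$, all terms carrying the index ``$-$'' are to be omitted.

\begin{lemma}\label{l:grad}
For $Y\in\cH_k$ there are $Y^\pm_1,\dots,Y^\pm_d\in\cH_{k\pm1}$ such that $\max_a\|Y^\pm_a\|_p\cong\|Y\|_p$ for each sign, and such that for all $w$
\begin{equation}\label{e:grad}
 |wY|_{s+1,p}\cong\max_{a,i,\pm}\big\{|(D_\pm w)Y^\pm_a|_{s,p},\ |(\partial_{z_i}w)Y|_{s,p}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of the seminorms,
\begin{equation}\label{e:step}
 |u|_{s+1,p}\cong\max_{1\le i\le N}|\partial_{X_i}u|_{s,p}.
\end{equation}
For $k=0$ we take $Y^+=\xi Y$, and there is nothing more to prove.

Let $k\ge1$, $c=2k+d-2$ and $H=r^kY$. The polynomials $\partial_aH$ and $x_aH-c^{-1}|x|^2\partial_aH$ are harmonic. So the vector fields
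\[
 Y^-=c^{-1}\nabla H|_\Sp,\qquad Y^+=\xi Y-Y^-
\]
have components in $\cH_{k-1}$ and $\cH_{k+1}$, respectively. By \eqref{e:polar}, $cY^-_a=k\xi_aY+\sum_b\xi_bL_{ba}Y$, and Bernstein's inequality gives $\|Y^\pm_a\|_p\lesssim\|Y\|_p$. For the reverse bound, note that $\xi\cdot Y^-=\frac kcY$ and $\xi\cdot Y^+=\frac{k+d-2}cY$, and that both factors are at least $1/d$.

Since $D_--D_+=c/r$, the expression for $cY_a^-$ also yields the classical gradient formula
\[
 F:=\nabla_x(wY)=F^++F^-,\qquad F^\pm=(D_\pm w)Y^\pm.
\]
It remains to bound $F^+$ and $F^-$ by $F$. For a vector field $V$ let $(\Lambda V)_a=\sum_bL_{ab}V_b$. Euler's identity and $\Delta H=0$ give
\[
 \Lambda\nabla H=(1-k)\nabla H,\qquad\Lambda(xH)=(k+d-1)xH-|x|^2\nabla H.
\]
Hence $\Lambda Y^-=(1-k)Y^-$ and $\Lambda Y^+=(k+d-1)Y^+$, and therefore
\[
 c\,F^+=\Lambda F+(k-1)F.
\]
Inequality \eqref{e:Bern} with $K=k+1$ now gives $\max_a|F^+_a|_{s,p}\le d\max_a|F_a|_{s,p}$. The bound for $F^-=F-F^+$ follows, and \eqref{e:step} concludes the proof.
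\end{proof}

\section{Seminorms of order less than one}\label{s:low}

\subsection{Differences along great circles}
Let $\Sigma$ be the set of orthonormal pairs $(\xi,\eta)$ in $\R^d$, with its $O(d)$-invariant probability measure. The operators
\[
 \tau_\theta\phi(\xi,\eta)=\phi(\xi\cos\theta+\eta\sin\theta,\,-\xi\sin\theta+\eta\cos\theta)
\]
form a $2\pi$-periodic group of isometries of $L^p(\Sigma)$. We regard functions on $\Sp$ as functions on $\Sigma$ that do not depend on $\eta$, and keep the notation $\|\cdot\|_p$. For such functions the substitution $\eta\mapsto-\eta$ shows that
\begin{equation}\label{e:sym}
 \|\phi-\tau_\theta\psi\|_p=\|\phi-\tau_{-\theta}\psi\|_p=\|\psi-\tau_\theta\phi\|_p.
\end{equation}
The function $\Delta_\theta\phi=\|\phi-\tau_\theta\phi\|_p$ is even and subadditive in $\theta$. The modulus of continuity
\[
 E(\phi,t)=\sup_{|\theta|\le t}\Delta_\theta\phi
\]
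is nondecreasing and subadditive in $t$, and constant for $t\ge\pi$.

\begin{lemma}\label{l:mod}
Let $t>0$.

{\rm(i)} $E(\phi,t)\le\frac{32}t\int_{t/2}^t\Delta_\theta\phi\,\rd\theta$.

{\rm(ii)} If $Y\in\cH_k$, then $E(Y,t)\cong\min\{1,kt\}\|Y\|_p$.

{\rm(iii)} If $\phi$ has mean value zero, then $E(\xi_a\phi,t)\lesssim E(\phi,t)$.
\end{lemma}

\begin{proof}
(i) For $0\le\theta\le t/4$, average the inequality $\Delta_\theta\phi\le\Delta_y\phi+\Delta_{y+\theta}\phi$ over $y\in[t/2,3t/4]$. Then use $E(\phi,t)\le4E(\phi,t/4)$.

(ii) We may assume $k\ge1$. Let $Y'$ and $Y''$ be the first two derivatives at $0$ of $\theta\mapsto\tau_\theta Y$, which is a trigonometric polynomial of degree at most $k$. By \eqref{e:Riesz}, $\|Y'\|_p\le k\|Y\|_p$ and $\|Y''\|_p\le k\|Y'\|_p$. The first inequality gives $\Delta_\theta Y\le\min\{2,k|\theta|\}\|Y\|_p$.

The mean of $Y''$ with respect to $\eta$ is $-k(k+d-2)Y/(d-1)$. So the second inequality gives $\|Y'\|_p\ge k\|Y\|_p/(d-1)$. For $\theta=\min\{t,1/k\}$, Taylor's formula then yields
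\[
 \Delta_\theta Y\ge\theta\|Y'\|_p-\tfrac12\theta^2\|Y''\|_p\ge\tfrac12\theta\|Y'\|_p\gtrsim k\theta\|Y\|_p.
\]

(iii) We may assume $t\le\pi$. We have $E(\xi_a\phi,t)\le E(\phi,t)+t\|\phi\|_p$. Since $\phi(\xi)=\int_\Sp(\phi(\xi)-\phi(\xi'))\,\rd\xi'$, we also have $\|\phi\|_p\le E(\phi,\pi)\le\frac{2\pi}tE(\phi,t)$.
\end{proof}

\subsection{Meridian and angular parts}
We split the Slobodeckij seminorm into a part where only $P$ varies and a part where only $\xi$ varies.

\begin{notation}\label{n:split}
For a function $f$ on $\bO$, let $f(P)$ be the function $\xi\mapsto f(r\xi,z)$. Let $\sigma>0$. Define $M(f)$ by the formula for $[w]_{\sigma,p}$, with $\|f(P)-f(P')\|_p$ in place of $|w(P)-w(P')|$. Define $G(f)$ by
\[
 G(f)^p=\int_\Omega\int_0^\infty E\big(f(P),t/r\big)^p\,\delta(P,t)\,\frac{\rd t}{t^{1+\sigma p}}\,\rd\mu
\]
if $p<\infty$, and by $G(f)=\operatorname{ess\,sup}_P\sup_tt^{-\sigma}E(f(P),t/r)$ if $p=\infty$. Set $\langle f\rangle_{\sigma,p}=M(f)+G(f)$, and $\langle f\rangle_{0,p}=\|f\|_{L^p(\bO)}$.
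\end{notation}

Let $\theta\in[0,\pi]$ be the angle between $\xi$ and $\xi'$. Then $\rho\le|X-X'|\le\rho+r\theta$ and $r|\xi-\xi'|\le2|x-x'|$. Hence
\begin{equation}\label{e:dist}
 |X-X'|\cong\rho+r\theta.
\end{equation}
For $p<\infty$ this leads to the kernel
\[
 \kappa(\theta)=\theta^{d-2}(\rho+r\theta)^{-N-\sigma p},
\]
which satisfies
\begin{equation}\label{e:doub}
 \kappa(\theta')\cong_p\kappa(\theta)\qquad\text{for }\theta\le\theta'\le2\theta.
\end{equation}

\begin{lemma}\label{l:ker}
Let $g\ge0$ be nondecreasing on $(0,\infty)$ and constant on $[\pi,\infty)$, with $g(2\theta)\le2^pg(\theta)$. Then for all $r,\rho>0$
\begin{equation}\label{e:ker}
 \int_0^\pi g(\theta)\kappa(\theta)\,\rd\theta\cong_p\int_\rho^\infty\frac{g(t/r)}{v(r,t)}\,\frac{\rd t}{t^{1+\sigma p}}.
\end{equation}
For $g=1$ both sides are $\cong_p\rho^{-\sigma p}/v(r,\rho)$.
\end{lemma}

\begin{proof}
Note that $g\le4^pg(1)$ everywhere and $g\ge g(1)$ on $[1,\infty)$. If $\rho\ge r$, both sides are therefore $\cong_pg(1)\rho^{-N-\sigma p}$.

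Let $\rho<r$. The left side equals
\[
 r^{1-d}\int_0^{\pi r}g(t/r)\,t^{d-2}(\rho+t)^{-N-\sigma p}\,\rd t.
\]
Up to a factor $\cong_p1$, the contribution of $(0,\rho)$ is bounded by that of $(\rho,2\rho)$. In the same sense, on the right side of \eqref{e:ker} the contribution of $(\pi r,\infty)$ is bounded by that of $(r,2r)$. On $(\rho,\pi r)$ both integrands are $\cong_pg(t/r)\,r^{1-d}t^{-n-2-\sigma p}$. This proves \eqref{e:ker}.

For $g=1$, bound the right side from below by integrating over $(\rho,2\rho)$, and from above by using $v(r,t)\ge(t/\rho)v(r,\rho)$.
\end{proof}

\begin{proposition}\label{p:split}
For $0\le\sigma<1$ we have $|f|_{\sigma,p}\cong\langle f\rangle_{\sigma,p}$.
\end{proposition}

\begin{proof}
Let $\sigma>0$. Consider the following functions of $(P,P',\theta)$:
\[
 F_0=\|f(P)-\tau_\theta f(P')\|_p,\qquad F_1=\|f(P)-f(P')\|_p,\qquad F_2=\Delta_\theta f(P).
\]
The triangle inequality and \eqref{e:sym} give
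\begin{equation}\label{e:tri}
 F_0\le F_1+F_2,\qquad F_2(2\theta)\le2F_0(\theta),\qquad F_1\le F_0+F_2.
\end{equation}

Suppose first that $p<\infty$, and write $I_y(F)^p=\int_\Omega\int_\Omega\int_0^yF^p\kappa\,\rd\theta\,\rd\mu\,\rd\mu'$. In the Slobodeckij integral put $\xi'=\xi\cos\theta+\eta\sin\theta$. This produces the factor $\sin^{d-2}\theta$, and \eqref{e:dist} gives
\[
 I_{\pi/2}(F_0)\lesssim|f|_{\sigma,p}\lesssim I_\pi(F_0).
\]
By \eqref{e:doub} and Lemma~\ref{l:ker} with $g=1$,
\[
 I_{\pi/2}(F_1)\cong I_\pi(F_1)\cong M(f).
\]
Lemma~\ref{l:mod}(i), Jensen's inequality, Fubini's theorem and \eqref{e:doub} show that $I_\pi(F_2)\cong I_\pi(E(f(P),\theta))$. Apply Lemma~\ref{l:ker} with $g=E(f(P),\cdot)^p$, and integrate first with respect to $P'$. The condition $\rho<t$ produces the factor $\mu(\Omega\cap B(P,t))$, so that
\[
 I_\pi(F_2)\cong G(f).
\]
The first inequality in \eqref{e:tri} now gives $|f|_{\sigma,p}\lesssim M(f)+G(f)$. The second, together with \eqref{e:doub}, gives $G(f)\lesssim I_{\pi/2}(F_0)\lesssim|f|_{\sigma,p}$. The third then gives $M(f)\lesssim|f|_{\sigma,p}$.

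Let now $p=\infty$. By \eqref{e:tri}, $F_0\le\rho^\sigma M(f)+(r\theta)^\sigma G(f)$ almost everywhere, so $|f|_{\sigma,\infty}\lesssim M(f)+G(f)$ by \eqref{e:dist}. Conversely, if $|f|_{\sigma,\infty}$ is finite, a representative of $f$ satisfies the H\"older inequality at all pairs of points. Taking $\xi=\xi'$ bounds $M(f)$, and taking $P=P'$ bounds $G(f)$.
\end{proof}

\section{Proof of the main result}\label{s:main}

\subsection{The case $m=0$}
For $\sigma=0$, \eqref{e:main} is Fubini's theorem. Let $\sigma>0$. Then $M(wY)=\|Y\|_p[w]_{\sigma,p}$. Since $\min\{1,kt/r\}=\frac kr\min\{h_k,t\}$, Lemma~\ref{l:mod}(ii) gives
\[
 G(wY)\cong\|Y\|_p\,\big\|\gamma_k\tfrac kr\,w\big\|_{L^p(\Omega,\mu)}.
\]
The last norm is the second term of \eqref{e:C}. Indeed, that term consists of $j=1$, $\alpha=0$ if $k\ge1$, and is empty if $k=0$. So \eqref{e:main} for $m=0$ follows from Proposition~\ref{p:split}.

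\subsection{Commutation formulas}
For $d=2$ the following identities appear in \cite[Section~4]{CDH}, without the normalizing factors. The purpose of these factors is to make all coefficients bounded.

\begin{lemma}\label{l:com}
For $k\ge0$,
\begin{align}
 \big(\tfrac k{k+1}\big)^jS^{k+1}_jD_+&=\partial_rS^k_j-\tfrac{k-j}k\,S^k_{j+1}&&(0\le j\le k),\label{e:c1}\\
 S^{k+1}_{k+1+2\ell}D_+&=S^k_{k+2\ell+2}&&(\ell\ge0),\label{e:c2}
\end{align}
where the last term of \eqref{e:c1} is absent if $j=k$. For $k\ge1$,
\begin{align}
 \big(\tfrac k{k-1}\big)^jS^{k-1}_jD_-&=\partial_rS^k_j+\tfrac{k+j+d-2}k\,S^k_{j+1}&&(0\le j\le k-1),\label{e:c3}\\
 S^{k-1}_{k-1+2\ell}D_-&=\partial_r^2S^k_{k+2\ell-2}+\beta_{k+\ell}\,S^k_{k+2\ell}&&(\ell\ge1),\label{e:c4}
\end{align}
where $\beta_q=(2q+d-3)(q-1)^{q-1}q^{-q}$. The numerical factors on the left, read as $1$ if $j=0$, lie in $[1/e,e]$. Those on the right have modulus at most $d$.
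\end{lemma}

\begin{proof}
Formulas \eqref{e:c1} and \eqref{e:c3} follow from $r^{-j}\partial_r=\partial_rr^{-j}+jr^{-j-1}$. Formula \eqref{e:c2} follows from $r^{-k}D_+=\partial_rr^{-k}$.

For \eqref{e:c4} let $D=\frac1r\partial_r$. We have
\[
 r^{1-k}D_-=(r\partial_r+2k+d-2)r^{-k},\qquad D^\ell r\partial_r=(r\partial_r+2\ell)D^\ell,\qquad r\partial_rD=\partial_r^2-D.
\]
Therefore
\[
 D^\ell r^{1-k}D_-=\partial_r^2D^{\ell-1}r^{-k}+(2k+2\ell+d-3)D^\ell r^{-k}.
\]
Multiplication by $(k+\ell-1)^{k+\ell-1}$ gives \eqref{e:c4}. The bounds follow from $(1+1/q)^q\le e$ and $2q+d-3\le dq$ for $q\ge1$.
\end{proof}

\subsection{The induction step}
The two terms of \eqref{e:C} can be treated together.

\begin{notation}
Let $\cN$ be any seminorm on the distributions on $\Omega$, with values in $[0,\infty]$. For $\nu\in\{0,1\}$ and an integer $q\ge\nu$, set
\[
 \cN^{q,\nu}_k(w)=\max\big\{\cN(\partial^\alpha S^k_jw):\ j\in J_k,\ j\ge\nu,\ j+|\alpha|=q\big\}.
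\]
\end{notation}

\begin{lemma}\label{l:rec}
With constants independent of $\cN$, $q$ and $k$,
\[
 \cN^{q+1,\nu}_k(w)\cong\max_{i,\pm}\big\{\cN^{q,\nu}_{k\pm1}(D_\pm w),\ \cN^{q,\nu}_k(\partial_{z_i}w)\big\}.
\]
\end{lemma}

\begin{proof}
Call the right side $Z$. Formulas \eqref{e:c1}--\eqref{e:c4} cover all indices in $J_{k+1}$ and $J_{k-1}$. After applying $\partial^\alpha$, they express each function occurring in $\cN^{q,\nu}_{k\pm1}(D_\pm w)$ as a combination, with bounded coefficients, of at most two functions occurring in $\cN^{q+1,\nu}_k(w)$. The restriction $j\ge\nu$ is preserved: the index decreases only in \eqref{e:c4}, where $k+2\ell-2\ge1$. The functions occurring in $\cN^{q,\nu}_k(\partial_{z_i}w)$ occur in $\cN^{q+1,\nu}_k(w)$ as well. Hence $Z\lesssim\cN^{q+1,\nu}_k(w)$.

Conversely, let $j\in J_k$ with $j\ge\nu$, and let $j+|\alpha|=q+1$.

\smallskip\noindent\emph{Case I: $j\ge k+2$.}
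By \eqref{e:c2}, $S^k_j=S^{k+1}_{j-1}D_+$ with $j-1\ge1$. So $\cN(\partial^\alpha S^k_jw)\le Z$.

\smallskip\noindent\emph{Case II: $\nu<j\le k$.}
Subtract \eqref{e:c1} from \eqref{e:c3}, both taken at the index $j-1\ge\nu$:
\[
 \tfrac{2k+d-2}k\,S^k_j=\big(\tfrac k{k-1}\big)^{j-1}S^{k-1}_{j-1}D_--\big(\tfrac k{k+1}\big)^{j-1}S^{k+1}_{j-1}D_+.
\]
So $\cN(\partial^\alpha S^k_jw)\le\frac{e+1}2Z\le2Z$.

\smallskip\noindent\emph{Case III: $j=\nu\le k$.}
Here $|\alpha|\ge1$. If $\partial^\alpha$ contains a $z$-derivative, then $\cN(\partial^\alpha S^k_\nu w)\le Z$. Otherwise, apply $\partial_r^{q-\nu}$ to \eqref{e:c1} at the index $\nu$. The term with $S^k_{\nu+1}$ is either absent or covered by Case~II. So $\cN(\partial^\alpha S^k_\nu w)\le3Z$.
\end{proof}

We can now finish the proof of Theorem~\ref{t:main}. Apply Lemma~\ref{l:rec} with $\cN=[\,\cdot\,]_{\sigma,p}$, $\nu=0$ and $q=m$. If $\sigma>0$, apply it also with $\cN=\|\gamma_k\,\cdot\,\|_{L^p(\Omega,\mu)}$, $\nu=1$ and $q=m+1$. The ratios $h_{k\pm1}/h_k$ lie in $[\frac12,2]$, and hence so do the ratios $\gamma_{k\pm1}/\gamma_k$. We obtain
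\begin{equation}\label{e:recC}
 \Cs{w}{s+1,p}{k}\cong\max_{i,\pm}\big\{\Cs{D_\pm w}{s,p}{k\pm1},\ \Cs{\partial_{z_i}w}{s,p}{k}\big\}.
\end{equation}
Assume that \eqref{e:main} holds at the order $s$ for all modes. Apply it to the terms on the right of \eqref{e:grad}, leaving out those with $Y^\pm_a=0$. Since $\max_a\|Y^\pm_a\|_p\cong\|Y\|_p$, comparison with \eqref{e:recC} gives the equivalence at the order $s+1$. The constant has been multiplied by a factor that depends only on $N$. It suffices to take $A$ larger than this factor and than the constant for $m=0$. \qed

\section{Optimality and comparison of results}\label{s:opt}

\subsection{Power weights}
We prove Theorem~\ref{t:opt}(i). In this subsection $C$ denotes constants that depend only on $N$, $s$ and $p$. By Theorem~\ref{t:main}, we have to compare the seminorms of $C^{s,p}_{(k)}$ and $\widehat C^{s,p}_{(k)}$.

\subsubsection*{Sufficiency}
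Since $\delta$ is bounded, we always have $\gamma_k\le Ch_k^{1-\sigma}$. If \eqref{e:thick} holds, then $\delta(P,t)\gtrsim c$ for $t\le r/2$. Restricting the integral that defines $\gamma_k^p$ to $t\le h_k/2$, we get $c^{1/p}h_k^{1-\sigma}\le C\gamma_k$.

\subsubsection*{Necessity}
We test with cut-off functions, as is done to derive measure density from the extension property in \cite{HKT}. Suppose that \eqref{e:thick} fails for every $c>0$. Let $T\ge m+1$. By dominated convergence there is $\varepsilon>0$ such that
\begin{equation}\label{e:eps}
 \int_0^1y^{(1-\sigma)p-1}\min\{1,\varepsilon y^{-n-1}\}\,\rd y\le T^{-p}.
\end{equation}
Choose $P_0=(r_0,z_0)\in\Omega$ and $t\le r_0/2$ such that $\vartheta(t):=t^{-n-1}|\Omega\cap B(P_0,t)|\le\varepsilon$. Since $\Omega$ is open, the sequence $\vartheta(4^{-i}t)$ is eventually constant. Take the first $i$ with $\vartheta(4^{-i-1}t)\ge\vartheta(4^{-i}t)$, and replace $t$ by $4^{-i}t$. Then
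\[
 \vartheta(t)\le\varepsilon\qquad\text{and}\qquad\vartheta(t/4)\ge\vartheta(t).
\]
On $B=B(P_0,t)$ we have $r\cong r_0$. Consequently
\[
 a^p:=\mu(\Omega\cap B)\le C\mu\big(\Omega\cap B(P_0,t/4)\big).
\]

Let $k=\lceil Tr_0/t\rceil$. Then $k>m+1$, and $h_k\cong t/T$ on $B$. Let $w(P)=\chi((P-P_0)/t)$, where $\chi$ is a fixed smooth function equal to $1$ on $B(0,\frac14)$ and supported in $B(0,\frac12)$. The term $j=m+1$ gives
\begin{equation}\label{e:low}
 |w|_{\widehat C^{s,p}_{(k)}}\ge\|h_k^{-s}w\|_{L^p(\Omega,\mu)}\ge C^{-1}T^st^{-s}a.
\end{equation}

We now bound $\Cs{w}{s,p}{k}$ from above. By Leibniz' rule,
\begin{equation}\label{e:Leib}
 |\partial^\alpha S^k_jw|\le CT^jt^{-j-|\alpha|}\qquad(j+|\alpha|\le m+1).
\end{equation}
Let $j+|\alpha|=m$ and $f=\partial^\alpha S^k_jw$. Then $|f(P)-f(P')|\le CT^mt^{-m}\min\{1,\rho/t\}$, and this difference vanishes unless $P$ or $P'$ lies in $B$. Using $v(r,\rho)\cong v(r',\rho)$ and $r'\le r+\rho$, we find
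\[
 [f]^p_{\sigma,p}\le C(T^mt^{-m}a)^p\int_{\R^{n+1}}\frac{\min\{1,|y|/t\}^p}{|y|^{n+1+\sigma p}}\,\rd y\le C(T^mt^{-s}a)^p.
\]
Next let $P\in\Omega\cap B(P_0,t/2)$. For $t'\le t/2$ we have $\delta(P,t')\le C\min\{1,\varepsilon(t/t')^{n+1}\}$. Split the integral that defines $\gamma_k(P)^p$ at $t/2$ and use \eqref{e:eps}:
\[
 \gamma_k(P)^p\le Ct^{(1-\sigma)p}T^{-p}+Ch_k^pt^{-\sigma p}\le C\big(t^{1-\sigma}/T\big)^p.
\]
With \eqref{e:Leib}, this bounds the second term of \eqref{e:C} by $CT^mt^{-s}a$. Altogether,
\[
 \Cs{w}{s,p}{k}\le CT^mt^{-s}a.
\]
By \eqref{e:low}, the ratio of the two seminorms is at least $T^\sigma/C$. Since $T$ is arbitrary, they are not uniformly equivalent. \qed

\begin{remark}
(i) For bounded $\Omega$, condition \eqref{e:thick} is also necessary for the equivalence of the full norms. Indeed, $t$ is then bounded, and \eqref{e:Leib} shows that the terms of integer order $q\le m$ are $O(T^mt^{-s}a)$ as well.

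(ii) Condition \eqref{e:thick} holds for every bounded Lipschitz meridian domain, in particular for the polygons of \cite{BDM}. It holds for the rectangles $(\varepsilon,1)\times(0,1)$ uniformly in $\varepsilon\in[0,\frac12]$. The uniformity with respect to a small hole around the axis, obtained in \cite{CDH}, thus persists for non-integer orders with power weights. Since only the scales $t\le r/2$ matter, \eqref{e:thick} also holds for the cusp $\{0<r<z^2,\ 0<z<1\}$. It fails for the cusp $\{0<z<r^2,\ 0<r<1\}$.
\end{remark}

\subsection{Growth of the constants}
We prove Theorem~\ref{t:opt}(ii). With $\zeta=x_1+ix_2$ and $\partial_\zeta=\frac12(\partial_1-i\partial_2)$, a function $u$ that does not depend on $z$ satisfies
\[
 |\nabla^mu|^2=2^m\sum_{a=0}^m\binom ma|\partial_\zeta^a\partial_{\bar\zeta}^{m-a}u|^2.
\]
Let $\lambda=(2\pi)^{-1/p}m^m\lambda_{m,0}$.

First take $w=r^m$. Then $u=we^{im\theta}=\zeta^m$, $|\nabla^mu|=2^{m/2}m!$ and $S^m_mw=m^m$. Hence $\lambda\le C_m2^{m/2}m!$.

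Next take $w=r^{m-1}$. All terms with $j<m$ vanish, and $S^m_mw=m^m/r$. Locally $u=\zeta^{m-1/2}\bar\zeta^{-1/2}$. So for every $a$,
\[
 |\partial_\zeta^a\partial_{\bar\zeta}^{m-a}u|=\pi_m/r,\qquad\text{where}\quad\pi_m=\tfrac12\cdot\tfrac32\cdots(m-\tfrac12).
\]
Thus $|\nabla^mu|=2^m\pi_m/r$, and $c_m2^m\pi_m\le\lambda$. The claim follows from $\pi_m/m!=4^{-m}\binom{2m}m\ge1/(2\sqrt m)$. \qed

\begin{remark}
Without the factors $(k+\ell)^{k+\ell}$, which are absent from \eqref{e:CDH}, the constants would grow faster than geometrically. Take $k=0$, $m=2\ell$ and $w=r^{m-1}$, on a domain as above. Only the term $j=m$ of \eqref{e:C} is nonzero, and Theorem~\ref{t:main} gives $|w|_{m,p}\ge A^{-m-1}\ell^\ell\|(\frac1r\partial_r)^\ell w\|_{L^p(\Omega,\mu)}$.

For $k=n=\sigma=0$, the identity of \cite{MV} is more precise than Theorem~\ref{t:main}: it writes $|\nabla^mu|^2$ exactly as a positive combination of the terms $|\partial_r^{m-j}S^0_jw|^2$. The two test functions above show that there is no such identity for $d=2$ and $k=m\ge3$.
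\end{remark}

\section{Fourier series in $L^p$, vector fields}\label{s:series}
For $p\ne2$ Parseval's identity is not available, and we keep the high modes together. Let $\cX_K$ be the space of distributions on $\bO$ whose Fourier coefficients vanish for all $k<K$. Set
\[
 u^{>m}=u-\sum_{k\le m}\sum_i\cF^{k,i}u\ \in\cX_{m+1}.
\]
We write $L^j$ for any product of $j$ fields $L_{ab}$, and maxima are taken over all such products. For $d=2$, the operator $r^{-j}L^j$ multiplies the coefficient of $e^{ik\theta}$ by $\pm(ik/r)^j$.

\begin{theorem}\label{t:series}
For every $\Omega$, $s\ge0$, $p\in[1,\infty]$ and every distribution $u$ on $\bO$, the seminorm $|u|_{s,p}$ is equivalent to
\[
 \max_{k\le m,\ i}\Cs{u^{k,i}}{s,p}{k}+\max_{j+|\alpha|=m}\big\langle\partial^\alpha r^{-j}L^ju^{>m}\big\rangle_{\sigma,p}.
\]
The constants are $A^{\pm(m+1)}$, where $A$ depends only on $N$.
\end{theorem}

The proof uses a version of Bohr's inequality, which we obtain by transferring Jackson's kernel to the rotation group.

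\begin{lemma}\label{l:Bohr}
There is $C_0$, depending only on $d$, such that for $K\ge1$ and $f\in\cX_K$
\[
 |f|_{\sigma,p}\le\frac{C_0}K\max_{a,b}|L_{ab}f|_{\sigma,p}.
\]
\end{lemma}

\begin{proof}
For $R\in SO(d)$ define $\vartheta\in[0,\frac\pi2]$ by $4d\sin^2\vartheta=|R-I|^2=2d-2\operatorname{tr}R$. Let $Q=\lceil K/d^2\rceil$ and
\[
 \Psi(R)=(\sin Q\vartheta/\sin\vartheta)^{2d^2}.
\]
This is a polynomial in $\operatorname{tr}R$ of degree $d^2(Q-1)<K$. It is at most $\min\{Q,1/\sin\vartheta\}^{2d^2}$, and it is $\cong Q^{2d^2}$ where $\sin\vartheta\le1/Q$. For $t\le1$ the set $\{\sin\vartheta\le t\}$ has Haar measure $\cong t^D$, where $D=d(d-1)/2<2d^2-1$. Hence $\int\Psi\gtrsim Q^{2d^2-D}$ and $\int|R-I|\Psi\lesssim Q^{2d^2-D-1}$. The probability density $\Phi=\Psi/\int\Psi$ therefore satisfies
\begin{equation}\label{e:mom}
 \int_{SO(d)}|R-I|\,\Phi(R)\,\rd R\lesssim1/K.
\end{equation}

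Let $Y=(e\cdot\xi+ie'\cdot\xi)^k$ with $k\ge K$, and let $R_\theta$ be the rotation by $\theta$ in the plane of $e,e'$. By invariance of the Haar measure,
\[
 \int\Phi(R)Y(R\xi)\,\rd R=\int\Phi(R_\theta R)\,e^{ik\theta}\,Y(R\xi)\,\rd R.
\]
The mean of the right side over $\theta$ is zero, because $\Phi(R_\theta R)$ has degree less than $k$ in $\theta$. So $\int\Phi(R)\cG_R\,\rd R$ annihilates $\cH_k$ for $k\ge K$. It commutes with the projections onto the $\cH_k$, hence it annihilates $\cX_K$. Thus
\[
 f=\int\Phi(R)\,(f-\cG_Rf)\,\rd R.
\]
Write $R=e^U$ with $U$ skew-symmetric and $|U|\lesssim|R-I|$. Then
\[
 \cG_Rf-f=\int_0^1\cG_{e^{tU}}(Ux\cdot\nabla_xf)\,\rd t,
\]
and $Ux\cdot\nabla_x$ is a combination of the $L_{ab}$ with coefficients bounded by $|U|$. Minkowski's inequality and \eqref{e:mom} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:series}]
Let $B_q(f)=\max_{j+|\alpha|=q}|\partial^\alpha r^{-j}L^jf|_{\sigma,p}$. The operators $\partial^\alpha$, $r^{-1}$ and $L_{ab}$ preserve $\cX_K$. Multiplication by $\xi_a$ maps $\cX_{K+1}$ into $\cX_K$, and by \eqref{e:polar} so does $\partial_a$.

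We first show that
\begin{equation}\label{e:mult}
 B_q(\xi_af)\lesssim B_q(f)\qquad\text{for }f\in\cX_{q+1}.
\end{equation}
For $q=0$ this follows from Proposition~\ref{p:split} and Lemma~\ref{l:mod}(iii). In general, Leibniz' rule writes $L^j(\xi_af)$ as a sum that contains, for each $l\le j$, $\binom jl$ terms of the form $(L^l\xi_a)L^{j-l}f$. Each $L^l\xi_a$ is zero or of the form $\pm\xi_b$. We use the case $q=0$ and then apply Lemma~\ref{l:Bohr} $l$ times. This gives \eqref{e:mult}, because
\[
 \sum_{l=0}^j\binom jl\Big(\frac{C_0}{q+1}\Big)^l\le e^{C_0}\qquad(j\le q).
\]

Now let $f\in\cX_{q+2}$. We claim that
\[
 B_{q+1}(f)\cong\max_{a,b,i}\big\{B_q(\partial_rf),\,B_q(r^{-1}L_{ab}f),\,B_q(\partial_{z_i}f)\big\}\cong\max_{1\le i\le N}B_q(\partial_{X_i}f).
\]
Every term of $B_{q+1}(f)$ occurs in the middle expression. Conversely, only $B_q(\partial_rf)$ needs an argument. We write $r^{-j}\partial_r=\partial_rr^{-j}+jr^{-j-1}$ and apply Lemma~\ref{l:Bohr} to the second part, which gives $B_q(\partial_rf)\le(1+C_0)B_{q+1}(f)$. The second equivalence follows from \eqref{e:polar} and \eqref{e:mult}.

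By \eqref{e:step} and induction on $q$, the seminorms $|f|_{q+\sigma,p}$ and $B_q(f)$ are equivalent on $\cX_{q+1}$, with constants $A^{\pm q}$. We apply this to $f=u^{>m}$ with $q=m$, and use Proposition~\ref{p:split}.

It remains to add the low modes. By Proposition~\ref{p:proj} and the triangle inequality, $|u|_{s,p}$ is equivalent to $\max_{k\le m,i}|\cF^{k,i}u|_{s,p}+|u^{>m}|_{s,p}$, with constants that grow polynomially in $m$. From $|Y_{k,i}|^2\le d_k$ and $\|Y_{k,i}\|_2=1$ we get $d_k^{-1/2}\le\|Y_{k,i}\|_p\le d_k^{1/2}$. Theorem~\ref{t:main} now gives the result, after enlarging $A$.
\end{proof}

\begin{remark}
Vector fields in $\R^3$ reduce to the scalar case as in \cite[Section~6]{CDH}. For $k\in\Z$, the field with cylindrical components $(w_r,w_\theta,w_z)e^{ik\theta}$ has Cartesian components that satisfy $u_1\pm iu_2=(w_r\pm iw_\theta)e^{i(k\pm1)\theta}$. By Theorem~\ref{t:main}, its $W^{s,p}$ seminorm is equivalent to
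\[
 \Cs{w_r+iw_\theta}{s,p}{|k+1|}+\Cs{w_r-iw_\theta}{s,p}{|k-1|}+\Cs{w_z}{s,p}{|k|},
\]
with constants $A^{\pm(m+1)}$ for an absolute constant $A$.
\end{remark}

\end{document}
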